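\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{{\bf Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\dG}{d_{\mathbb{G}}}

\begin{document}

\title[Embedding the Grushin plane by averaging]
{A bi-Lipschitz embedding of the Grushin plane by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Seo's theorem that the Grushin plane embeds
bi-Lipschitzly into Euclidean space. The embedding is given by one formula:
it consists of the coordinate $x$ and two moving averages of an arbitrary
bi-Lipschitz embedding of the singular line. The proof uses only calculus.
\end{abstract}

\maketitle

\section{Introduction}

A map $F$ between metric spaces is \emph{$L$-bi-Lipschitz} if
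\[
L^{-1}d(p,q)\le d(F(p),F(q))\le L\,d(p,q)
\]
for all $p$ and $q$. The left inequality is called the \emph{co-Lipschitz}
bound. By the work of Pansu \cite{Pansu} and Semmes \cite{Semmes}, there is no
bi-Lipschitz map from the Heisenberg group into a Euclidean space. Seo
\cite{Seo1} proved that such a map does exist for the Grushin plane $\G$. She
started from an embedding of the singular line, which is a snowflake and is
covered by Assouad's theorem \cite{Assouad}. She extended it by a Whitney
decomposition and a partition of unity, and then colored the Whitney boxes in
order to assemble local charts into further coordinates.

The later proofs known to us follow two routes. The first is Seo's general
embedding criterion \cite{Seo2}, based on Christ--Whitney cubes. Romney
\cite{Romney} strengthened it and applied it to conformal Grushin spaces, both
directly and in combination with Eriksson-Bique's embeddings of spaces of
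bounded curvature. The second is due to Wu \cite{Wu}, who reached the optimal
target $\R^3$ by iterating bi-Lipschitz maps between annular tubes to build a
quasiconformal map of $\R^3$. Romney and Vellis \cite{RV} extended her
construction to the generalized Grushin planes.

In this paper we use no decomposition of $\G$ and no iteration. Let $f$ embed
the singular line, and average $f$ over the interval $[y,y+t]$. The
$y$-derivative of the average is $(f(y+t)-f(y))/t$. Since $f$ is
bi-Lipschitz, its norm is comparable to $t^{-1/2}$ \emph{from below} as well
as from above. For $t=x^2$ this is the weight $1/|x|$ of the Grushin metric,
so the average already does the work of the local charts. It separates
$(x,y)$ from $(x,y+h)$ by the right amount unless $h$ is comparable to $t$. A
second average, over a much longer interval, covers the remaining values of
$h$.

The plan of extending $f$, and of treating near and far pairs of points by
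different coordinates, is Seo's. The averages are those of the
Beurling--Ahlfors extension \cite{BA}, and the substitution $t=x^2$ appears in
Meyerson's quasisymmetric map $(x,y)\mapsto(x|x|,y)$ \cite{Meyerson}. The
Beurling--Ahlfors extension is also used in \cite[Corollary~1.3]{RV}, together
with the main theorem of that paper, to extend planar embeddings of the
singular line of certain generalized Grushin planes. We have not found the
argument with two averages in the literature. It gives the main theorem of
\cite{Seo1} in the following form, in which the dimension no longer depends on
the bi-Lipschitz constant.

\begin{theorem}\label{main}
The Grushin plane with its Carnot--Carath\'eodory distance embeds
bi-Lipschitzly into a Euclidean space. More precisely, let $y\mapsto f(y)$ be
an $L$-bi-Lipschitz embedding of the singular line into $\R^n$, and put
$K=(6L)^4$. Then
\begin{equation}\label{F}
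F(x,y)=\left(x,\ \int_0^1 f(y+sx^2)\,ds,\ \int_0^1 f(y+sK^2x^2)\,ds\right)
\end{equation}
is an embedding of $\G$ into $\R^{2n+1}$ whose bi-Lipschitz constant depends
only on $L$. In particular, for $n=3$ the target is $\R^7$.
\end{theorem}

\section{Preliminaries}

Here we fix notation, record the elementary distance estimates that we need,
and recall why the singular line embeds.

\medskip
\noindent{\bf The Grushin plane.}
Let $X_1=\partial_x$ and $X_2=x\,\partial_y$ on $\R^2$. An absolutely
continuous curve $\gamma$ is \emph{horizontal} if
$\gamma'=\alpha X_1+\beta X_2$ almost everywhere. We take $\beta=0$ wherever
$x=0$, and the length of $\gamma$ is $\int\sqrt{\alpha^2+\beta^2}$. The
Carnot--Carath\'eodory distance $\dG(p,q)$ is the infimum of the lengths of
horizontal curves from $p$ to $q$, and $\G=(\R^2,\dG)$. The \emph{singular
line} is $A=\{x=0\}$, which we parametrize by $y$.

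\medskip
\noindent{\bf Distance estimates.}
If $v:\R^2\to\R^n$ is $C^1$, the chain rule along horizontal curves gives
\begin{equation}\label{grad}
|v(p)-v(q)|\le \sup_{\R^2}\sqrt{|X_1v|^2+|X_2v|^2}\cdot\dG(p,q).
\end{equation}
Thus $x$ is $1$-Lipschitz, and $\dG((x,y),(x',y))=|x-x'|$. For $h>0$,
\begin{equation}\label{dist}
\dG\big((x,y),(x,y+h)\big)\le\min\big\{h/|x|,\ 3\sqrt h\,\big\}.
\end{equation}
The first bound, for $x\ne0$, is the length of the vertical segment. For the
second, move a distance $\sqrt h$ away from $A$, go up at a cost of at most
$\sqrt h$, and move back.

A horizontal curve of length $\ell$ that starts on $A$ stays in
$\{|x|\le\ell\}$, so it changes $y$ by at most $\ell^2$. Hence
$\sqrt h\le\dG((0,y),(0,y+h))\le3\sqrt h$. Bi-Lipschitz embeddings of $A$
into $\R^n$ are therefore exactly the maps $f:\R\to\R^n$ which satisfy, for
some $\Lambda\ge1$,
\begin{equation}\label{snow}
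\Lambda^{-1}\sqrt h\le|f(y+h)-f(y)|\le\Lambda\sqrt h
\qquad(y\in\R,\ h>0).
\end{equation}
For an $L$-bi-Lipschitz embedding we can take $\Lambda=3L$.

\medskip
\noindent{\bf The singular line.}
Maps satisfying \eqref{snow} exist with $n=3$ (Assouad \cite{Assouad}; see
also \cite[Section~2]{CLVZ}), and this is the starting point of \cite{Seo1}.
So that the first assertion of Theorem~\ref{main} rests on no citation, we
include an example with $n=6$, obtained by Assouad's lacunary method. A reader
who grants Assouad's theorem may skip it.

\begin{lemma}[Assouad]\label{assouad}
The map $f=(f_0,f_1,f_2):\R\to\mathbb C^3$ given by
\[
f_k(y)=\sum_{j\in k+3\mathbb Z}10^{-j}\big(e^{i\,100^jy}-1\big)
\]
satisfies \eqref{snow} with $\Lambda=40$.
\end{lemma}

\begin{proof}
Between $y$ and $y+h$ the $j$th term changes by a complex number of modulus
\[
c_j=10^{-j}\big|e^{i\,100^jh}-1\big|\le\min\{10^jh,\ 2\cdot10^{-j}\}.
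\]
In particular, the series converge absolutely. Choose $m\in\mathbb Z$ with
$\frac1{100}<100^mh\le1$ and put $w=10^mh$. Then $\sqrt h/10<w\le\sqrt h$ and
$10^{-m}<100w$. We have $w/2\le c_m\le w$, and
$c_{m-l}+c_{m+l}\le201\cdot10^{-l}w$ for $l\ge1$. Summing over all $l$ gives
$|f(y+h)-f(y)|\le24w$. Summing over $l=3,6,9,\dots$ shows that the coordinate
containing the $m$th term changes by at least
$(\frac12-\frac{201}{999})w\ge w/4$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first show that $F$ is Lipschitz, then that it is co-Lipschitz on vertical
lines, and finally that these two facts suffice. Fix $f$ satisfying
\eqref{snow}, and put $K=16\Lambda^4$, which equals $(6L)^4$ when
$\Lambda=3L$. For $t\ge0$ and $\lambda\ge1$ let
\[
u(t,y)=\int_0^1f(y+st)\,ds,\qquad g_\lambda(x,y)=u(\lambda^2x^2,y).
\]
Each $g_\lambda$ extends $f$, and the map \eqref{F} is $F=(x,g_1,g_K)$.

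\subsection{Lipschitz extension by averaging}

\begin{lemma}\label{lip}
The map $g_\lambda$ is $3\lambda\Lambda$-Lipschitz on $\G$.
\end{lemma}

\begin{proof}
For $t>0$ the map $u(t,y)=t^{-1}\int_y^{y+t}f$ is $C^1$, with
\[
\partial_yu=\frac{f(y+t)-f(y)}{t},\qquad
\partial_tu=\frac1t\int_0^1\big(f(y+t)-f(y+st)\big)\,ds.
\]
By \eqref{snow}, both derivatives have norm at most $\Lambda/\sqrt t$. So for
$\varepsilon>0$ the map $v(x,y)=u(\lambda^2x^2+\varepsilon,y)$ is $C^1$ on
$\R^2$, with $|X_1v|\le2\lambda\Lambda$ and $|X_2v|\le\Lambda/\lambda$. Apply
\eqref{grad} and let $\varepsilon\to0$.
\end{proof}

\subsection{Co-Lipschitz bound on vertical lines}

The main point is that the length $t$ of the averaging interval and the
increment $h$ play symmetric roles.

\begin{lemma}\label{key}
Let $t\ge0$ and $h>0$, and put $a=\min\{t,h\}$ and $b=\max\{t,h\}$. If
$b\ge Ka$, then
\[
|u(t,y+h)-u(t,y)|\ge\frac{h}{2\Lambda\sqrt b}.
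\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{identity}
u(t,y+h)-u(t,y)=\frac hb\int_0^1\big(f(y+sa+b)-f(y+sa)\big)\,ds.
\end{equation}
For $t\le h$ this is the definition of $u$. For $t>h$ it follows by
cancelling the overlap of the two intervals:
\[
\int_{y+h}^{y+h+t}f-\int_y^{y+t}f=\int_{y+t}^{y+t+h}f-\int_y^{y+h}f.
\]
By \eqref{snow}, the vector $f(y+b)-f(y)$ has norm at least
$\sqrt b/\Lambda$, and the integrand in \eqref{identity} differs from it by
at most $2\Lambda\sqrt a\le\sqrt b/(2\Lambda)$. So the integral has norm at
least $\sqrt b/(2\Lambda)$.
\end{proof}

Now let $p=(x,y)$ and $r=(x,y+h)$ with $h>0$. If $h\ge Kx^2$, then
Lemma~\ref{key} with $t=x^2$ and \eqref{dist} give
\[
|g_1(p)-g_1(r)|\ge\frac{\sqrt h}{2\Lambda}\ge\frac{\dG(p,r)}{6\Lambda}.
\]
If $h<Kx^2$, we take $t=K^2x^2>Kh$ instead and get
\[
|g_K(p)-g_K(r)|\ge\frac{h}{2K\Lambda|x|}\ge\frac{\dG(p,r)}{2K\Lambda}.
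\]
Put $C=4K\Lambda$. In both cases,
\begin{equation}\label{vertical}
\dG(p,r)\le C\,|F(p)-F(r)|.
\end{equation}

\subsection{The global embedding}

By Lemma~\ref{lip}, $F$ is Lipschitz with constant
$1+3\Lambda+3K\Lambda\le C$. Given $p=(x,y)$ and $q=(x',y')$, let $r=(x,y')$.
Since $x$ is a coordinate of $F$,
\[
\dG(r,q)=|x-x'|\le|F(p)-F(q)|.
\]
Using \eqref{vertical} and then the Lipschitz bound, we obtain
\begin{align*}
\dG(p,q)&\le C\,|F(p)-F(r)|+\dG(r,q)\\
&\le C\,|F(p)-F(q)|+(C^2+1)\,\dG(r,q)\\
&\le(C^2+C+1)\,|F(p)-F(q)|.
\end{align*}
Thus $F$ is bi-Lipschitz with constant $2C^2=2^{13}\Lambda^{10}$. Taking
$\Lambda=3L$ proves the quantitative assertion of Theorem~\ref{main}. Taking
$f$ from Lemma~\ref{assouad} proves the existence assertion. \qed

\begin{remark}
With the map of Lemma~\ref{assouad} the target is $\R^{13}$, and with
Assouad's curve in $\R^3$ it is $\R^7$. The argument does not recover Wu's
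sharper result \cite{Wu} that $\G$ is bi-Lipschitz equivalent to a quasiplane
in $\R^3$.
\end{remark}

\end{document}
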